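# Nonnegativity restores acceleration: nearly optimal methods for Poisson and entropic inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kullback–Leibler regression and Poisson maximum likelihood are the two non-Gaussian linear models in the maximum entropy on the mean (MEM) framework of Vaisbourd et al. Bregman gradient methods and the EM algorithm solve them at rate $O(1/k)$, and relative smoothness alone cannot give a better rate. We show that both problems, with any separable convex regularizer, can be solved at rate $O(1/k^2)$ up to a squared logarithm. The algorithm is deterministic and uses two matrix–vector products per iteration. It needs neither a Lipschitz gradient nor an interior minimizer. We also prove a lower bound of order $1/k^2$ for all deterministic matrix–vector algorithms. The same method reduces the accuracy dependence from $1/\varepsilon$ to $1/\sqrt\varepsilon$, up to logarithms, for channel capacity, log-optimal portfolios and John ellipsoids.

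## 1. Introduction

Inequalities, products, quotients, maxima and logarithms of vectors are coordinatewise. Put

$$\mathrm{kl}(a,a')=a\log(a/a')-a+a',\qquad \mathrm{KL}(s,y)=\sum_i\mathrm{kl}(s_i,y_i).$$

Let $A\in\mathbb R^{m\times d}_+$ have no zero row or column. We minimize $F=f+g$ over $\mathbb R^d_+$, where $g(x)=\sum_jg_j(x_j)$ is closed, proper and convex, and $f$ is one of

$$f(x)=\mathrm{KL}(Ax,y),\qquad y>0,\tag{KL}$$

$$f(x)=\mathrm{KL}(y,Ax),\qquad y\ge0,\ A^\top y>0.\tag{P}$$

In Vaisbourd, Choksi, Goodwin, Hoheisel and Schönlieb [18], these are the MEM linear models with Poisson and Gamma reference families, and $g$ is the Cramér rate function of a prior. Model (P) is also the Poisson negative log-likelihood of emission tomography. The method used in [18] is the Bregman proximal gradient method (BPG).

### 1.1 Previous results

BPG converges at rate $O(1/k)$ on both models (Bauschke, Bolte and Teboulle [4]; Lu, Freund and Nesterov [14]). For (P) with $g=0$, the EM or Richardson–Lucy iteration [17] has error $O(\|y\|_1\log d/k)$; see Zhao [20], and [22] for a recent general treatment.

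Whether acceleration is possible was asked already in [4, 14]. For general function classes it is not. Dragomir, Taylor, d'Aspremont and Bolte [10] showed that $1/k$ is optimal for Bregman methods under relative smoothness. Aguirre and Ostrovskii [1] proved an $\Omega(1/k)$ lower bound even when the kernel is the Shannon entropy.

The positive results are conditional. Hanzely, Richtárik and Xiao [11] observed the rate $1/k^2$ numerically on (KL), (P) and D-optimal design, but their $1/k^2$ bound depends on gains found during the run. Yamashita, Takahashi and Takeda [19] obtain $O(1/k^2)$ when their backtracking parameters stay bounded, and their sufficient conditions require an interior minimizer.

To my knowledge, for (KL) and (P), no first-order rate better than $1/k$ was known with a constant that is polylogarithmic in the dimension and the conditioning.

### 1.2 New results

Write $M(x)=\|Ax\|_1$ in case (KL) and $M(x)=\|y\|_1$ in case (P).

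**Theorem A (acceleration).** Let $x^*$ minimize $F$. Suppose we are given $x_0>0$, $p_0\in\partial g(x_0)$ and $R\ge1$ with $x^*\le Rx_0$. Put

$$\Gamma=M(x_0)+\langle|\nabla f(x_0)+p_0|,x_0\rangle .$$

For $0<\varepsilon\le\Gamma$, let $\tau=\lceil\log(3R^2\Gamma/\varepsilon)\rceil$. Then the algorithm of Section 2 satisfies $F(x_t)\le F(x^*)+\varepsilon$ for all $t$ beyond

$$O\Big(\tau\sqrt{M(x^*)/\varepsilon}+\tau^2\Big).$$

The implied constant is absolute. Each iteration uses one product with $A$, one with $A^\top$, and $2d$ scalar entropic proximal steps.

For example, let $g=0$. Optimality along the ray through $x^*$ gives $\|Ax^*\|_1=\|y\|_1$ for (P), and $\|y\|_1-\|Ax^*\|_1=f(x^*)\ge0$ for (KL). So we may take $x_0=\|y\|_1/(d\,A^\top\mathbf 1)$ and $R=d$. For (P) this gives $\Gamma\le3\|y\|_1$, so the iteration bound does not depend on the entries of $A$ at all.

**Theorem B (lower bound).** Consider a deterministic algorithm that is given $y$, makes $k$ adaptive products with $A$ or $A^\top$, and outputs $\hat x\ge0$. There are a symmetric doubly stochastic matrix $A$ of order $d\le2(k+5)^3$ and a vector $y\in[1,2]^d$ such that $Ax=y$ has a nonnegative solution, but

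$$\min\{\mathrm{KL}(A\hat x,y),\ \mathrm{KL}(y,A\hat x)\}\ge\frac{\|y\|_1}{8(k+7)^2}.$$

Thus, in high dimension, the deterministic matrix–vector complexity of both unregularized models is $\sqrt{\|y\|_1/\varepsilon}$ up to logarithmic factors.

**Theorem C (other classical problems).** Let $0<\varepsilon\le1/2$. Each of the following can be computed in $O(\varepsilon^{-1/2}\log^2(d/\varepsilon))$ iterations.

1. For a discrete memoryless channel with $d$ inputs: an input law whose mutual information is within $\varepsilon$ of capacity.
2. For $y$ as in (P) with $\|y\|_1=1$: a probability vector $\pi$ maximizing $\sum_iy_i\log(A\pi)_i$ to within $\varepsilon$. This covers log-optimal portfolios and maximum likelihood mixture weights.
3. For nonzero $a_1,\dots,a_d$ spanning $\mathbb R^n$: a probability vector $\pi$ with
$$\max_j\,a_j^\top\Big(\sum_i\pi_ia_ia_i^\top\Big)^{-1}a_j\le(1+\varepsilon)n.$$
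This is a $(1+\varepsilon)$-approximate John ellipsoid, or D-optimal design.

An iteration costs two matrix–vector products in cases 1 and 2, and one computation of leverage scores in case 3.

The standard condition-free bounds are $O(\varepsilon^{-1}\log d)$ iterations. They are attained respectively by Blahut–Arimoto [3, 5], by Cover's algorithm [7, 20], and by Cohen, Cousins, Lee and Yang [6]. High-accuracy bounds for case 3 with instance-dependent constants appear in [21].

### 1.3 Method

The algorithm combines optimistic mirror descent [16] with gradients evaluated at running averages. This route to acceleration appears in Cutkosky [8] and Joulani et al. [12]. Its usual analysis needs smoothness in a norm. We replace that assumption by two consequences of the fact that $\nabla^2f$ has nonnegative entries.

First, a running average of positive vectors can only decrease slowly, so the same holds for the gradient. The logarithm of each mirror coordinate therefore has bounded upward acceleration. Since it lies in a short interval, it also has bounded upward velocity (Lemma 5). This is a discrete one-sided form of Landau's inequality.

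Second, downward moves may be arbitrarily fast, but they dissipate a kinetic energy (Lemma 4). The dissipation pays for the extrapolation error.

Nonnegativity has been used in other ways to accelerate packing and covering linear programs, by Allen-Zhu and Orecchia [2] and by Diakonikolas and Kornowski [9]. The proofs below use only elementary convex analysis.

## 2. The general theorem

Write $D_f(z,x)=f(z)-f(x)-\langle\nabla f(x),z-x\rangle$. For a positive semidefinite matrix $H$, write $\langle a,a'\rangle_H=a^\top Ha'$ and $\|a\|_H^2=\langle a,a\rangle_H$. For weights $\lambda\ge0$, put

$$V_\lambda(u,v)=\sum_j\lambda_j\,\mathrm{kl}(u_j,v_j).$$

### 2.1 Admissible functions

For a convex $f\in C^3(\mathbb R^d_{++})$, define

$$H(x)=\nabla^2f(x),\qquad q(x)=H(x)x,\qquad M(x)=x^\top H(x)x.$$

Call $f$ **admissible** if the following hold.

- **(A1)** $H(x)$ has nonnegative entries and $q(x)>0$.
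- **(A2)** If $0<\sigma\le1$ and $x'\ge\sigma x$, then $H(x')\preceq\sigma^{-2}H(x)$ and $q(x')\le\sigma^{-1}q(x)$.

**Example 1.** Let $f(x)=\sum_i\phi_i((Ax)_i)$ with convex $\phi_i\in C^3(0,\infty)$. Suppose that $s\phi_i''(s)$ is nonincreasing and $s^2\phi_i''(s)$ is nondecreasing. With $s=Ax$,

$$H(x)=A^\top\mathrm{diag}(\phi_i''(s_i))A,\qquad q(x)=A^\top(s_i\phi_i''(s_i))_i .$$

The inequalities in (A2) hold term by term, so $f$ is admissible whenever $q>0$. This covers (KL) and (P), with $M$ as in Section 1.2.

If $\phi_i$ is a Cramér function, then $1/\phi_i''$ is the variance function of its exponential family. The example therefore includes the Poisson, Gamma and negative binomial MEM fidelities.

**Example 2.** Let $f(x)=-\log\det\Sigma(x)$, where $\Sigma(x)=\sum_jx_ja_ja_j^\top$ and the nonzero vectors $a_j$ span $\mathbb R^n$. Then

$$H_{jk}=(a_j^\top\Sigma(x)^{-1}a_k)^2,\qquad q_j=a_j^\top\Sigma(x)^{-1}a_j,\qquad \|\xi\|_{H(x)}^2=\mathrm{tr}\big[(\Sigma(x)^{-1}\Sigma(\xi))^2\big].$$

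If $x'\ge\sigma x$, then $\Sigma(x')^{-1}\preceq\sigma^{-1}\Sigma(x)^{-1}$. For symmetric $S$, the quantity $\mathrm{tr}(PSQS)$ is monotone in each of $P,Q\succeq0$. Hence $f$ is admissible.

### 2.2 The algorithm

We minimize $F=f+g+h$ under the following assumptions.

- The function $f$ is admissible.
- The function $g$ is separable, closed, proper and convex. Its domain lies in a box $[\ell,b]$ with $0<\ell\le b\le e^\tau\ell$, where $\tau\ge1$ is an integer.
- The function $h\in C^2(\mathbb R^d)$ is convex, and $\sum_k|\partial_{jk}h(x)|\,b_k\le\beta_j$ for all $x$ and $j$.

The optional term $h$ allows smooth nonseparable regularizers, such as the pseudo-Huber total variation of [18]. When $h=0$ we take $\beta=0$. Section 5 shows how to choose the box.

Put $K=400\tau$, and choose step sizes $1/K\ge\theta_0\ge\theta_1\ge\dots>0$. Write

$$G_t=\nabla(f+h)(x_t),\qquad Q_t=q(x_t)+\beta .$$

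Start from $x_0$ with $p_0\in\partial g(x_0)$, and set

$$u_0=v_0=x_0,\qquad\lambda_0=\max\{K\theta_0^2Q_0,\ -K\theta_0(G_0+p_0)\}.$$

For $t\ge1$, compute

$$
\begin{aligned}
\lambda_t&=\max\{(1-\theta_t)\lambda_{t-1},\ K\theta_t^2Q_{t-1}\},\\
v_t&=\arg\min_u\ \theta_t\langle G_{t-1},u\rangle+\theta_tg(u)+V_{\lambda_t}(u,u_{t-1}),\\
x_t&=(1-\theta_t)x_{t-1}+\theta_tv_t,\\
u_t&=\arg\min_u\ \theta_t\langle G_t,u\rangle+\theta_tg(u)+V_{\lambda_t}(u,u_{t-1}).
\end{aligned}
$$

Both minimizations split into scalar problems. For the separable Cramér regularizers of [18], these are the entropic proximal problems treated there, followed by clipping to the box. If $g$ is the indicator of the box, then $u_t$ is the clipped vector $u_{t-1}\exp(-\theta_tG_t/\lambda_t)$.

**Theorem 1.** Fix an integer $t_0\ge0$, and take $\theta_t=3/(3K+(t-t_0)^+)$. Put $\Gamma=\langle Q_0+|G_0+p_0|,x_0\rangle$. For every $z\in\mathrm{dom}\,g$ and $k\ge1$,

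$$F(x_{t_0+k})-F(z)\le\frac{e^{4\tau-t_0/K}\,\Gamma}{(1+k/(3K))^3}+2\cdot10^6\,\frac{\tau^2\,(M(z)+\langle\beta,b\rangle)}{k^2}.$$

The algorithm does not need to know $M(z)$.

**Theorem 2.** Suppose that $g(u)-\mu\sum_ju_j\log u_j$ is convex for some $\mu>0$. Use a constant step $\theta\le\min\{1/K,\sqrt{\mu/(3KL)}\}$, and suppose that $Q_t\le L\mathbf 1$ for all $t$. Then, for every $z\in\mathrm{dom}\,g$,

$$F(x_k)-F(z)\le(1-\theta)^k\big(F(x_0)-F(z)+V_{\lambda_0+\theta\mu\mathbf 1}(z,x_0)\big).$$

For (KL), $q=A^\top\mathbf 1$ is constant, so $L$ is known in advance. With a Poisson or Bernoulli prior of weight $\mu$, Theorem 2 replaces the condition number $L/\mu$ of BPG by its square root, up to factors of $\tau$.

## 3. Preliminary inequalities

We use two standard facts. Taylor's formula gives

$$\mathrm{kl}(a,a')\ge\frac{(a-a')^2}{2\max(a,a')}.\tag{1}$$

For a symmetric matrix $S$ with entrywise absolute value $|S|$, and a vector $v>0$,

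$$S\preceq\mathrm{diag}\big((|S|v)/v\big).\tag{2}$$

This follows from $2|\xi_j\xi_k|\le\xi_j^2v_k/v_j+\xi_k^2v_j/v_k$. It is the Schur test, familiar from the analysis of multiplicative updates [13].

**Lemma 3.** Let $f$ be admissible, and let $x,z>0$.

(a) If $0<\theta<1$ and $x'\ge(1-\theta)x$, then $\nabla f(x')\ge\nabla f(x)-\frac{\theta}{1-\theta}q(x)$.

(b) $M(x)\le8M(z)+4D_f(z,x)$.

(c) $\langle q(x),z\rangle\le2M(x)+2D_f(z,x)$.

*Proof.* (a) By (A1), $\nabla f$ preserves order. By (A2),

$$\nabla f(x)-\nabla f((1-\theta)x)=\int_{1-\theta}^1\frac{q(rx)}r\,dr\le q(x)\int_{1-\theta}^1\frac{dr}{r^2}=\frac\theta{1-\theta}q(x).$$

(b) By (A2), $r\mapsto rq(rx)$ is nondecreasing. Its derivative at $r=1$ is $2H(x)x+\nabla^3f(x)[x,x]=\nabla M(x)$. So $M$ is nondecreasing in each coordinate.

Also, $H(x+z)\preceq H(\xi)$ for every $\xi$ on the segment from $x$ to $z$. Therefore

$$M(x)\le M(x+z)\le2\|x-z\|^2_{H(x+z)}+8\|z\|^2_{H(x+z)}\le4D_f(z,x)+8M(z).$$

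(c) For $r\ge1$, (A2) gives $q(x)/r\le q(rx)\le q(x)$. Hence

$$\frac d{dr}D_f(z,rx)=\langle q(rx),x\rangle-\frac1r\langle q(rx),z\rangle\le M(x)-\frac{\langle q(x),z\rangle}{r^2}.$$

Integrate over $[1,2]$ and use $D_f(z,2x)\ge0$. ∎

The next lemma replaces smoothness in a norm. It assumes no upper bound on $v/x$ and no lower bound on $v'/v$.

**Lemma 4 (dissipation).** Let $H$ be positive semidefinite, with nonnegative entries and no zero row. Let $x,v,v'>0$ satisfy $0.9\,v'\le v$. Then

$$\langle v-x,\,v'-x\rangle_H\ge0.9\,\|v'-x\|_H^2-20\,V_{Hx}(v',v).$$

*Proof.* Put $s=Hv'>0$ and $c=Hx>0$. For every $\xi$,

$$\|v'-x\|_H^2\ge2\langle\xi,s-c\rangle-\|\xi\|_H^2 .$$

By (2), $H\preceq\mathrm{diag}(s/v')$. Taking $\xi=v'(s-c)/s$ gives

$$\|v'-x\|_H^2\ge\sum_jv'_j\frac{(s_j-c_j)^2}{s_j}.\tag{3}$$

Fix a coordinate and drop its index. Put $\alpha=0.1v'$ and $\gamma=v-0.9v'\ge0$. Then $\alpha-\gamma=v'-v$ and $\alpha+\gamma\ge0.1\max(v,v')$. By the arithmetic–geometric mean inequality and (1),

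$$
\begin{aligned}
(v'-v)(s-c)-\alpha\frac{(s-c)^2}s
&=(\alpha+\gamma)c-\gamma s-\frac{\alpha c^2}s\\
&\le c(\sqrt\alpha-\sqrt\gamma)^2
\le c\,\frac{(v'-v)^2}{\alpha+\gamma}
\le20\,c\,\mathrm{kl}(v',v).
\end{aligned}
$$

Sum over the coordinates and use (3). This gives

$$\langle v'-v,\,v'-x\rangle_H\le0.1\|v'-x\|_H^2+20V_{Hx}(v',v),$$

which is equivalent to the claim. ∎

## 4. Analysis of the algorithm

All iterates lie in $\mathrm{dom}\,g$, and $\theta_t\le1/K\le1/400$.

**Lemma 5 (speed limit).** For every $t\ge1$,

$$\log(u_t/u_{t-1})\le0.1,\qquad0.9\,v_t\le u_{t-1},\qquad0.9\,u_t\le v_t,\qquad x_t\le\tfrac98x_{t-1}.$$

*Proof.* We have $x_t\ge(1-\theta_t)x_{t-1}$ and $|x_t-x_{t-1}|\le\theta_tb$. Lemma 3(a) and the assumption on $h$ give

$$G_{t-1}-G_t\le\frac{\theta_t}{1-\theta_t}Q_{t-1}.\tag{4}$$

Fix a coordinate and drop its index. The optimality conditions give subgradients $p_t\in\partial g(u_t)$ and $\hat p_t\in\partial g(v_t)$ with

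$$w_t:=\log\frac{u_t}{u_{t-1}}=-\frac{\theta_t(G_t+p_t)}{\lambda_t},\qquad
\hat w_t:=\log\frac{v_t}{u_{t-1}}=-\frac{\theta_t(G_{t-1}+\hat p_t)}{\lambda_t}.\tag{5}$$

Also define $w_0=-\theta_0(G_0+p_0)/\lambda_0$, so that $w_0\le1/K$. We claim that

$$\hat w_t\le\frac{w_{t-1}^+}{1-\theta_t},\qquad w_t\le\hat w_t+\frac1{K(1-\theta_t)}.\tag{6}$$

For the first inequality we may assume $\hat w_t>0$. Then $v_t>u_{t-1}$, so $\hat p_t\ge p_{t-1}$. Now use $\theta_t/\lambda_t\le\theta_{t-1}/((1-\theta_t)\lambda_{t-1})$.

For the second we may assume $w_t>\hat w_t$. Then $u_t>v_t$, so $p_t\ge\hat p_t$. Now use (4) and $\lambda_t\ge K\theta_t^2Q_{t-1}$.

By (6), $w_{t-1}^+\ge(1-\theta_t)w_t-1/K$. Consequently, if $w_t>a$ with $2/K\le a\le1$, then $t\ge1$ and $w_{t-1}^+>a-2/K$.

Put $n=20\tau$, so that $2n/K=0.1$. Suppose that $w_t>0.1$. By induction, $t-i\ge1$ and $w_{t-i}>2(n-i)/K$ for $0\le i<n$. Summing gives

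$$\log(u_t/u_{t-n})>n(n+1)/K>\tau .$$

This is impossible in the box, so $w_t\le0.1$ for all $t$.

It follows from (6) that $\log(v_t/u_{t-1})\le0.101$ and $\log(u_t/v_t)\le0.003$. Since $0.104<\log(10/9)$, we obtain the second and third assertions, and also $0.9\,v_t\le v_{t-1}$.

Finally, we show by induction that $\theta_tv_t\le x_t/9$. This holds for $t=0$. If it holds for $t-1$, then

$$\theta_tv_t\le\tfrac{10}9\theta_{t-1}v_{t-1}\le\tfrac{10}{81}x_{t-1}\le\tfrac18(1-\theta_t)x_{t-1}.$$

This gives both $\theta_tv_t\le x_t/9$ and $x_t\le\frac98x_{t-1}$. ∎

Define the kinetic energy

$$B_t=\theta_t^2\|u_t-x_t\|^2_{H(x_t)},$$

so that $B_0=0$. Define the extrapolation error

$$\mathrm{Err}_t=\theta_t\langle G_t-G_{t-1},v_t-u_t\rangle-(1-\theta_t)D_{f+h}(x_{t-1},x_t)-V_{\lambda_t}(u_t,v_t)-V_{\lambda_t}(v_t,u_{t-1}).$$

Under smoothness in a norm, one shows that each such error is nonpositive. Here we show that the errors telescope.

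**Lemma 6.** For every $t\ge1$, $\ \mathrm{Err}_t\le0.77B_{t-1}-0.89B_t$.

*Proof.* Write $\theta=\theta_t$ and $q=q(x_{t-1})$. By Lemma 5, each point $\xi$ of the segment from $x_{t-1}$ to $x_t$ satisfies

$$\xi\ge(1-\theta)x_{t-1},\qquad\xi\ge\tfrac89x_t,\qquad x_t\ge(1-\theta)\xi .$$

So (A1) and (A2) give

$$
\begin{gathered}
(1-\theta)^2H(x_t)\preceq H(\xi)\preceq(9/8)^2H(x_t),\qquad H(\xi)\preceq(1-\theta)^{-2}H(x_{t-1}),\\
H(\xi)\max(x_{t-1},x_t)\le\tfrac98q(\xi)\le2q .
\end{gathered}\tag{7}
$$

Let $\bar H$ be the average of $H$ over this segment. It inherits the bounds in (7). Moreover,

$$\nabla f(x_t)-\nabla f(x_{t-1})=\bar H(x_t-x_{t-1}),\qquad x_t-x_{t-1}=\theta(v_t-x_{t-1})=\frac\theta{1-\theta}(v_t-x_t).$$

Put $E=\|x_t-x_{t-1}\|^2_{\bar H}$. Taylor's formula and (7) give

$$(1-\theta)D_f(x_{t-1},x_t)\ge\tfrac12(1-\theta)^3(8/9)^2E\ge0.39E.\tag{8}$$

Apply Lemma 4 to $\bar H$ with $(x,v,v')=(x_t,v_t,u_t)$, which Lemma 5 permits. Using (7), we get

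$$
\begin{aligned}
\theta\langle\nabla f(x_t)-\nabla f(x_{t-1}),v_t-u_t\rangle
&=\frac{\theta^2}{1-\theta}\Big(\|v_t-x_t\|_{\bar H}^2-\langle v_t-x_t,u_t-x_t\rangle_{\bar H}\Big)\\
&\le E-0.89B_t+41\theta^2V_q(u_t,v_t).
\end{aligned}\tag{9}
$$

Apply Lemma 4 again, now with $(x,v,v')=(x_{t-1},u_{t-1},v_t)$. Since $\|a\|^2\ge2\langle a,a'\rangle-\|a'\|^2$,

$$\|u_{t-1}-x_{t-1}\|^2_{\bar H}\ge0.8\|v_t-x_{t-1}\|^2_{\bar H}-80V_q(v_t,u_{t-1}).$$

Multiply by $\theta^2/0.8$, and use (7) and $\theta\le\theta_{t-1}$. This gives

$$E\le1.26B_{t-1}+100\theta^2V_q(v_t,u_{t-1}).\tag{10}$$

It remains to treat $h$. Put $\zeta=\frac\theta{1-\theta}(v_t-u_t)$. Expanding the inequality $D_h(x_{t-1}+\zeta,x_t)\ge0$ gives

$$\langle\nabla h(x_t)-\nabla h(x_{t-1}),\zeta\rangle-D_h(x_{t-1},x_t)\le D_h(x_{t-1}+\zeta,x_{t-1}).$$

By (2), $\nabla^2h\preceq\mathrm{diag}(\beta/b)$. Multiplying by $1-\theta$ and using (1), we obtain

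$$\theta\langle\nabla h(x_t)-\nabla h(x_{t-1}),v_t-u_t\rangle-(1-\theta)D_h(x_{t-1},x_t)\le2\theta^2V_\beta(u_t,v_t).\tag{11}$$

Now combine (8)–(11). The coefficient of $B_{t-1}$ is $0.61\cdot1.26<0.77$. The terms in $V_q$ and $V_\beta$ are absorbed because $\lambda_t\ge400\,\theta^2(q+\beta)$. ∎

**Lemma 7.** Let $\mu\ge0$ be such that $g(u)-\mu\sum_ju_j\log u_j$ is convex. Fix $z\in\mathrm{dom}\,g$, and put $\Delta_t=F(x_t)-F(z)$. For $t\ge1$,

$$
\begin{aligned}
&\Delta_t+V_{\lambda_t+\theta_t\mu\mathbf 1}(z,u_t)+0.89B_t+\theta_tD_f(z,x_t)\\
&\qquad\le(1-\theta_t)\big(\Delta_{t-1}+V_{\lambda_{t-1}}(z,u_{t-1})\big)+0.77B_{t-1}+2K\theta_{t-1}^3V_{Q_{t-1}}(z,u_{t-1}).
\end{aligned}
$$

*Proof.* Write $\theta=\theta_t$ and $V=V_{\lambda_t}$. Expand $f+h$ at $x_t$, and use the convexity of $g$ and $h$:

$$\Delta_t\le(1-\theta)\Delta_{t-1}+\theta\big(\langle G_t,v_t-z\rangle+g(v_t)-g(z)\big)-(1-\theta)D_{f+h}(x_{t-1},x_t)-\theta D_f(z,x_t).$$

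The three-point inequalities for the two proximal steps are

$$\theta\big(\langle G_t,u_t-z\rangle+g(u_t)-g(z)\big)\le V(z,u_{t-1})-V_{\lambda_t+\theta\mu\mathbf 1}(z,u_t)-V(u_t,u_{t-1}),$$

$$\theta\big(\langle G_{t-1},v_t-u_t\rangle+g(v_t)-g(u_t)\big)\le V(u_t,u_{t-1})-V(u_t,v_t)-V(v_t,u_{t-1}).$$

Together these three inequalities give

$$\Delta_t+V_{\lambda_t+\theta\mu\mathbf 1}(z,u_t)+\theta D_f(z,x_t)\le(1-\theta)\Delta_{t-1}+V_{\lambda_t}(z,u_{t-1})+\mathrm{Err}_t .$$

By (A2), $Q_{s-1}\ge(1-\theta_s)Q_s$ for $s\ge1$. Thus $\lambda_s\ge K\theta_s^2(1-\theta_s)Q_s$ for all $s\ge0$, and so

$$\lambda_t-(1-\theta_t)\lambda_{t-1}\le K\theta_{t-1}^2\big(1-(1-\theta_{t-1})^2\big)Q_{t-1}\le2K\theta_{t-1}^3Q_{t-1}.$$

Insert this bound and Lemma 6. ∎

**Proof of Theorem 2.** The hypotheses give $2K\theta^3Q_{t-1}\le(1-\theta)\theta\mu\mathbf 1$, and we have $0.77\le0.89(1-\theta)$. By Lemma 7, the quantity

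$$\Psi_t=\Delta_t+V_{\lambda_t+\theta\mu\mathbf 1}(z,u_t)+0.89B_t$$

satisfies $\Psi_t\le(1-\theta)\Psi_{t-1}$. Since $\Delta_k\le\Psi_k$ and $B_0=0$, the theorem follows. ∎

**Proof of Theorem 1.** Take $\mu=0$. Put $\mathcal M=M(z)+\langle\beta,b\rangle$ and $D_t=D_f(z,x_t)$.

In the box, $\mathrm{kl}(z_j,u_j)\le\tau z_j+u_j$. Also,

$$\langle q(x_t),u_t\rangle=M(x_t)+\langle x_t,u_t-x_t\rangle_{H(x_t)}\le6M(x_t)+\frac{B_t}{20\theta_t^2}.$$

By Lemma 3(c), and then Lemma 3(b),

$$
\begin{aligned}
V_{Q_t}(z,u_t)&\le8\tau M(x_t)+2\tau D_t+2\tau\langle\beta,b\rangle+\frac{B_t}{20\theta_t^2}\\
&\le64\tau\mathcal M+34\tau D_t+\frac{B_t}{20\theta_t^2}.
\end{aligned}
$$

Put $c=128K\tau\mathcal M$. Since $K\theta_t\le1$ and $K=400\tau$,

$$2K\theta_t^3V_{Q_t}(z,u_t)\le c\,\theta_t^3+0.17\,\theta_tD_t+0.1B_t .$$

Define

$$\Phi_t=\Delta_t+V_{\lambda_t}(z,u_t)+0.89B_t+\theta_tD_t .$$

As $0.87\le0.89(1-\theta_t)$, Lemma 7 yields

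$$\Phi_t\le(1-\theta_t)\Phi_{t-1}+c\,\theta_{t-1}^3 .$$

The step sizes satisfy $4(1-\theta_t)\theta_{t-1}^2+\theta_{t-1}^3\le4\theta_t^2$. This is clear for $t\le t_0$. For $t>t_0$, write $\theta_t=3/n$ and $\theta_{t-1}=3/(n-1)$; the inequality then follows from $3/(n-1)\le4/n$. By induction,

$$\Phi_t\le\Phi_0\prod_{s=1}^t(1-\theta_s)+4c\,\theta_t^2 .$$

Take $t=t_0+k$. Since $1-3/n\le(1-1/n)^3$, the product is at most $e^{-t_0/K}(1+k/(3K))^{-3}$. Also,

$$4c\,\theta_t^2\le36c/k^2\le2\cdot10^6\,\tau^2\mathcal M/k^2 .$$

It remains to bound $\Phi_0$. We have $e^{-\tau}x_0\le z\le e^\tau x_0$ and $\lambda_0\le Q_0+|G_0+p_0|$. Hence

$$\Delta_0\le\langle G_0+p_0,x_0-z\rangle\le e^\tau\Gamma,\qquad V_{\lambda_0}(z,x_0)\le(\tau e^\tau+1)\Gamma .$$

By (A2) and (A1),

$$D_0\le\tfrac12e^{2\tau}\|z-x_0\|^2_{H(x_0)}\le\tfrac12e^{4\tau}M(x_0)\le\tfrac12e^{4\tau}\Gamma .$$

Thus $\Phi_0\le e^{4\tau}\Gamma$. Since $\Delta_t\le\Phi_t$, the theorem follows. ∎

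## 5. Proofs of Theorems A and C

Throughout this section $h=0$.

**Proof of Theorem A.** Put $\delta=\varepsilon/(3R\Gamma)$, and restrict $g$ to the box $[\delta x_0,Rx_0]$. We have $R/\delta\le e^\tau$, and $p_0$ remains a subgradient at $x_0$.

The point $z=(1-\delta)x^*+\delta x_0$ lies in the box. By convexity,

$$F(z)-F(x^*)\le\delta\langle\nabla f(x_0)+p_0,x_0-x^*\rangle\le\delta R\Gamma=\varepsilon/3 .$$

The function $M$ is linear or constant, so $M(z)\le M(x^*)+\varepsilon$. Theorem 1 with $t_0=5K\tau$ now gives

$$F(x_{t_0+k})-F(x^*)\le\frac{2\varepsilon}3+2\cdot10^6\,\frac{\tau^2(M(x^*)+\varepsilon)}{k^2}.\tag{12}$$

This proves the iteration bound.

For the cost, note that $q=A^\top\mathbf 1$ for (KL) and $q=A^\top\mathbf 1-\nabla f$ for (P). So once $A^\top\mathbf 1$ is known, an iteration needs only one new gradient. ∎

**Proof of Theorem C, case 1.** Let $A$ be the column-stochastic channel matrix, with zero rows deleted. Let $c_j$ be the entropy of its column $A_j$. Write $I(\pi)$ for the mutual information and $\mathsf C\le\log d$ for the capacity.

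Take $F(x)=\mathrm{KL}(Ax,\mathbf 1)+\langle c,x\rangle$. For a probability vector $\pi$ and $\sigma>0$,

$$F(\sigma\pi)=m+\sigma\log\sigma-\sigma-\sigma I(\pi)\ge m-e^{I(\pi)},$$

with equality at $\sigma=e^{I(\pi)}$. Hence $\min F=m-e^{\mathsf C}$ and $M(x^*)=e^{\mathsf C}$.

Take $x_0=\mathbf 1/d$ and $R=d^2$. Since $\partial_jF(x_0)=-\mathrm{KL}(A_j,Ax_0)\in[-\log d,0]$, we have $1\le\Gamma\le1+\log d$.

Apply (12) with $\varepsilon/2$ in place of $\varepsilon$. Then $\tau=O(\log(d/\varepsilon))$, and after $O(\tau^2+\tau/\sqrt\varepsilon)$ iterations the error is at most $\varepsilon e^{\mathsf C}/2$. The normalized iterate $\pi$ satisfies $e^{I(\pi)}\ge(1-\varepsilon/2)e^{\mathsf C}$. Thus $I(\pi)\ge\mathsf C-\varepsilon$. ∎

Cases 2 and 3 follow from one statement.

**Proposition 8.** Let $f$ be admissible, with $f(\sigma x)=f(x)-\log\sigma$ for all $\sigma>0$. Let $0<\varepsilon\le1/2$. Using $O(\varepsilon^{-1/2}\log^2(d/\varepsilon))$ gradient evaluations, one can find a probability vector $\pi$ with $-\nabla f(\pi)\le(1+\varepsilon)\mathbf 1$.

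*Proof.* Homogeneity gives $q=-\nabla f$, $\ q(\sigma x)=q(x)/\sigma$ and $\langle q(x),x\rangle=1$. In particular, $q_j(x)\le1/x_j$.

Let $\tau$ be the least positive integer with $e^\tau\ge6400\,\tau d\,\varepsilon^{-3/2}$, so that $\tau=O(\log(d/\varepsilon))$. Define the scalars

$$\theta=\frac{\sqrt\varepsilon}K,\qquad\mu=\frac\varepsilon{8\tau},\qquad\ell=\frac\varepsilon{8d},\qquad b=\frac2\theta .$$

Then $b/\ell\le e^\tau$. On $[\ell,b]$, let $g_j(u)=u+\mu(u\log u-u)$. Its derivative $1+\mu\log u$ lies within $\varepsilon/8$ of $1$. Run the algorithm with constant step $\theta$ from $x_0=p_0=\mathbf 1$.

*We claim that $q(x_t)\le2\cdot\mathbf 1$ for all $t$.* Initially $q(x_0)\le\mathbf 1$, so $\lambda_0=K\theta^2q(x_0)$. If the claim holds before time $t$, then $\lambda_t\le2K\theta^2\mathbf 1$. Fix a coordinate $j$.

- If $u_{t,j}=b$, Lemma 5 gives $x_{t,j}\ge\theta v_{t,j}\ge1.8$. So $q_j(x_t)\le1$.
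- Otherwise $p_{t,j}\le1+\varepsilon/8$. By (5) and Lemma 5,
$$q_j(x_t)=p_{t,j}+\lambda_{t,j}w_{t,j}/\theta\le1+\varepsilon/8+0.2\le2 .$$

This proves the claim. Theorem 2 therefore applies with $L=2$.

Let $z$ minimize $F=f+g$, so that $q(z)\in\partial g(z)$. If some $z_j>1$, then $q_j(z)>1$, which contradicts $q_j(z)\le1/z_j$. Hence $z\le\mathbf 1$, and consequently $q(z)\le\mathbf 1$.

Whenever $z_j>\ell$, we have $q_j(z)\ge1-\varepsilon/8$. Since $\langle q(z),z\rangle=1$,

$$\|z\|_1\le d\ell+(1-\varepsilon/8)^{-1}\le1+\varepsilon/3 .$$

We have $F(x_0)-F(z)\le\langle\mathbf 1-q(x_0),\mathbf 1-z\rangle\le d$ and $V_{\lambda_0+\theta\mu\mathbf 1}(z,x_0)\le d$. So (1), the optimality of $z$ and Theorem 2 give

$$\frac\mu{2b}\|x_k-z\|_\infty^2\le\mu\,\mathrm{KL}(x_k,z)\le F(x_k)-F(z)\le2d(1-\theta)^k .$$

After $k=O(\tau/\theta)=O(\tau^2/\sqrt\varepsilon)$ steps, $\|x_k-z\|_\infty\le\varepsilon\ell/8$, and hence $|x_k-z|\le\varepsilon z/8$. For $\pi=x_k/\|x_k\|_1$, (A2) gives

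$$q(\pi)=\|x_k\|_1\,q(x_k)\le\frac{(1+\varepsilon/8)(1+\varepsilon/3)}{1-\varepsilon/8}\mathbf 1\le(1+\varepsilon)\mathbf 1 .\qquad∎$$

For case 2, take $f(x)=-\sum_iy_i\log(Ax)_i$. By convexity, every probability vector $\pi'$ satisfies $f(\pi)-f(\pi')\le\langle q(\pi),\pi'\rangle-1\le\varepsilon$.

For case 3, take $f(x)=-\frac1n\log\det\Sigma(x)$ and use Example 2. This completes the proof of Theorem C.

## 6. Proof of Theorem B

We use a resisting oracle in the sense of Nemirovski and Yudin [15]. The usual rotations would destroy nonnegativity, so we hide a path behind an adaptively chosen partition of unity. A different polytope-based construction of nonnegative hard instances, for linear programs, appears in [9].

**The path.** Let $n\in\{k+4,k+5\}$ be odd, and put $r=2n^2$ and $d=nr$. Let $W$ be the $n\times n$ matrix with

$$W_{l,l+1}=W_{l+1,l}=W_{11}=W_{nn}=\tfrac12$$

and all other entries zero. It is symmetric and doubly stochastic.

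We will construct $P\in[0,1]^{n\times d}$ with column sums $1$ and row sums $r$. Denote its rows by $P_1,\dots,P_n$, viewed as vectors in $\mathbb R^d$. The instance is

$$A=\tfrac1rP^\top WP,\qquad y=P^\top(\mathbf 1+e_1)=\mathbf 1+P_1 .$$

Then $A$ is symmetric and doubly stochastic, and $y\in[1,2]^d$.

**The oracle.** Let $x^{(1)},\dots,x^{(k)}$ be the queries. Put $x^{(0)}=\mathbf 1$ and $x^{(k+1)}=\hat x$, and write $S_l=\mathbf 1-\sum_{i<l}P_i$. Choose $P_l$ to be a vertex of the polytope

$$\Big\{p:\ 0\le p\le S_l,\quad\langle p,x^{(s)}\rangle=\frac{\langle S_l,x^{(s)}\rangle}{n-l+1}\ \text{ for }0\le s\le\min\{(l-2)^+,k+1\}\Big\}.$$

This polytope is nonempty because it contains $S_l/(n-l+1)$.

Once the constraint for $x^{(s)}$ is imposed, the ratio $\langle S_l,x^{(s)}\rangle/(n-l+1)$ stays constant as $l$ increases. For $s=0$, this shows that the row sums equal $r$ and that $P_n=S_n$. For $s\ge1$, it shows that

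$$(Px^{(s)})_l=\frac{\langle S_{s+2},x^{(s)}\rangle}{n-s-1}\qquad\text{for all }l\ge s+2.\tag{13}$$

Hence $WPx^{(s)}$ is determined by $x^{(s)}$ and $P_1,\dots,P_{s+1}$, and it is constant on the indices $l\ge s+3$. It follows that $Ax^{(s)}$ is determined by $x^{(s)}$ and $P_1,\dots,P_{s+2}$.

So the oracle can choose $P_1$ and $P_2$ at the start, choose $P_{s+2}$ on receiving the $s$-th query, and choose the remaining rows after seeing $\hat x$. All its answers agree with the final matrix.

Each polytope has at most $n$ equality constraints. So at most $n$ coordinates of the vertex $P_l$ lie strictly between their bounds. Therefore all but at most $n^2$ columns of $P$ are standard basis vectors. The disjoint sets $J_l=\{j:P_{lj}=1\}$ thus satisfy

$$|J_l|\ge r-n^2=r/2 .$$

**The system is solvable.** Let $\xi=(1,1,-1,-1,1,1,\dots)\in\mathbb R^n$. Since $n$ is odd, $\xi_n=-\xi_{n-1}$ and $W\xi=e_1$. The nonnegative vector

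$$x^*=\sum_l\frac{r(1+\xi_l)}{|J_l|}\mathbf 1_{J_l}$$

satisfies $Px^*=r(\mathbf 1+\xi)$. Hence $Ax^*=y$.

**The output has a large residual.** Put $\eta=P\hat x/r-\mathbf 1-\xi$, so that $A\hat x-y=P^\top W\eta$. By (13) with $s=k+1$, the last two entries of $P\hat x$ agree. Thus $|\eta_n-\eta_{n-1}|=2$.

Let $\xi'$ be $\xi$ reversed, so that $W\xi'=e_n$, and put $\zeta=\xi'-e_n$. Then $\|\zeta\|_\infty=1$ and $W\zeta=(e_n-e_{n-1})/2$. Therefore

$$\|W\eta\|_1\ge|\langle W\zeta,\eta\rangle|=1 .$$

On $J_l$, the residual $A\hat x-y$ equals $(W\eta)_l$. Consequently,

$$\rho:=\|A\hat x-y\|_1\ge\frac r2=\frac{\|y\|_1}{2n+2}.$$

By (1) and the Cauchy–Schwarz inequality, both divergences in Theorem B are at least

$$\frac{\rho^2}{2(\|y\|_1+\rho)}\ge\frac{\|y\|_1}{2(2n+2)(2n+3)}\ge\frac{\|y\|_1}{8(k+7)^2}.\qquad∎$$

## 7. Scope

These are worst-case complexity results in exact arithmetic, with exact scalar proximal steps. The constants are large and have not been optimized, and no claim about practical running time is made.

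Three questions remain open here. The upper and lower bounds differ by logarithmic factors. The lower bound covers only deterministic algorithms. Lemma 5 uses the separability of $g$, so the analysis does not cover regularizers that are both nonsmooth and nonseparable, such as exact total variation.
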